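\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\crr}{\operatorname{cr}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\KK}{\mathbb K}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
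\newcommand{\cC}{\mathcal C}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fS}{\mathfrak S}

\begin{document}

\title{Vector bundles define cactus varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ga\l{}\k{a}zka showed that the minors attached to a vector bundle on a projective variety $X$ vanish on its cactus varieties. In characteristic zero we extend this to equivariant vector bundles on the powers of $X$, and we prove the converse: the resulting equations define every cactus variety set-theoretically, for every $X$ and every very ample line bundle. The original minors do not suffice for this. However, for a sufficiently ample embedding of a smooth variety in any characteristic, they determine cactus rank and border rank up to a factor depending only on the dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a projective variety of dimension $n\ge1$ over an algebraically closed field $\KK$. Fix a very ample line bundle $\cL$, put $W=H^0(X,\cL)^*$, and regard $X$ as a subvariety of $\PP W$. Writing $\langle\cdot\rangle$ for the linear span, the $r$-th secant variety and the $r$-th cactus variety are
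\[
\sigma_r(X)=\overline{\bigcup_{p_1,\dots,p_r\in X}\langle p_1,\dots,p_r\rangle},
\qquad
\kappa_r(X)=\overline{\bigcup_{R}\langle R\rangle},
\]
where $R$ runs through the finite subschemes of $X$ of length at most $r$. For a non-zero $F\in W$, the border rank $\br(F)$ is the least $r$ with $[F]\in\sigma_r(X)$. The cactus rank $\crr(F)$ is the least length of a finite subscheme $R\subseteq X$ with $[F]\in\langle R\rangle$.

We are interested in equations of these varieties. Following Landsberg and Ottaviani \cite{LO}, a vector bundle $\cE$ on $X$ gives a map
\[
C_F^{\cE}\colon H^0(X,\cE)\to H^0(X,\cL\otimes\cE^\vee)^*,
\qquad a\mapsto\bigl(b\mapsto F(ba)\bigr),
\]
which depends linearly on $F$. Put
\[
Z_r=\{[F]\in\PP W\mid \rank C_F^{\cE}\le r\cdot\rank\cE\text{ for every }\cE\}.
\]
Our starting point is the main theorem of \cite{Ga}.

\begin{theorem}[Ga\l{}\k{a}zka]\label{thm:source}
We have $\rank C_F^{\cE}\le\crr(F)\cdot\rank\cE$ for all $F$ and $\cE$. Equivalently, $\kappa_r(X)\subseteq Z_r$ for all $r$.
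\end{theorem}

Buczy\'nski \cite{Bu} extended this, for smooth $X$, to all matrices of linear forms. Equality $\kappa_r(X)=Z_r$ holds when $\cL$ is very positive \emph{compared with $r$}. This was proved for Veronese embeddings of degree at least $2r$ by Buczy\'nska and Buczy\'nski \cite{BB}, and for arbitrary $X$ by Buczy\'nska, Buczy\'nski and Farnik \cite{BBF}. For large $r$ the linear equations run out. For instance, Lovitz \cite{Lo} showed that they give nothing for complex $a\times a\times a$ tensors once $r\ge 2a-1$. In fact the literal converse of Theorem \ref{thm:source} fails already for curves.

\begin{example}\label{ex:curve}
Let $X$ be a smooth curve of genus $g\ge2$, let $\deg\cL=2t$ with $t\ge2g-1$, and put $r=t+1-g$. Then $\dim\kappa_r(X)\le 2r-1<2t-g=\dim\PP W$. We claim that $Z_r=\PP W$.

Let $\cE'\subseteq\cE$ be the part of the Harder--Narasimhan filtration with slopes greater than $t$. Sections of $\cE'$ pair to zero with sections of $\cL\otimes(\cE/\cE')^\vee$, so
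\[
\rank C_F^{\cE}\le h^0(\cE/\cE')+h^0(\cL\otimes\cE'^\vee).
\]
All slopes of the two bundles on the right are at most $t$. Twisting a semistable bundle of slope at most $t$ by an effective divisor moves its slope into $(t-1,t]$, where $H^1$ vanishes. By Riemann--Roch, its $h^0$ is thus at most $r$ times its rank. The claim follows.
\end{example}

We prove two converses to Theorem \ref{thm:source}, both valid for all $r$. The first is exact, and uses vector bundles on the powers of $X$.

\begin{construction}\label{con:powers}
Assume $\operatorname{char}\KK=0$. The symmetric group $\fS_m$ acts on $X^m$ and on $\cL_m=\cL^{\boxtimes m}$ by permuting the factors, and $F^{\otimes m}$ is a functional on $H^0(X^m,\cL_m)$. For an $\fS_m$-equivariant vector bundle $\cG$ on $X^m$ define
\[
C_F^{\cG}\colon H^0(X^m,\cG)^{\fS_m}\to H^0(X^m,\cL_m\otimes\cG^\vee)^*,
\qquad a\mapsto\bigl(b\mapsto F^{\otimes m}(ba)\bigr).
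\]
This is a matrix of forms of degree $m$ in $F$. The fibre of $\cG$ at a point $(x,\dots,x)$ is a representation $\cG_\Delta$ of $\fS_m$. It does not depend on $x$, because $X$ is connected. Put
\[
w_{\cG}(r)=\dim\bigl(\cG_\Delta\otimes(\KK^r)^{\otimes m}\bigr)^{\fS_m}
=\frac1{m!}\sum_{\sigma\in\fS_m}\tr(\sigma\mid\cG_\Delta)\,r^{c(\sigma)},
\]
where $c(\sigma)$ is the number of cycles of $\sigma$. For $m=1$ we get $w_{\cG}(r)=r\cdot\rank\cG$.
\end{construction}

\begin{theorem}\label{thm:exact}
Assume $\operatorname{char}\KK=0$. For every $X$, $\cL$ and $r\ge1$,
\[
[F]\in\kappa_r(X)\iff \rank C_F^{\cG}\le w_{\cG}(r)\text{ for all $m$ and all $\cG$.}
\]
More precisely:
\begin{enumerate}[(i)]
\item for every $\cG$, the minors of $C_F^{\cG}$ of size $w_{\cG}(r)+1$ vanish on $\kappa_r(X)$;
\item for some $m$ there is a single $\cG$ with $w_{\cG}(r)=0$ and $\kappa_r(X)=\{[F]\mid C_F^{\cG}=0\}$.
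\end{enumerate}
\end{theorem}

Theorem \ref{thm:source} is the case $m=1$ of part (i). Matrices depending on $F^{\otimes m}$ were also used by Dole\v{z}\'alek and Micha\l{}ek \cite{DM}, who obtained equations of secant varieties that do not vanish on cactus varieties. By part (i), no such equation comes from Construction \ref{con:powers}. In \cite{Ga} it was shown that vector bundles fail to define certain secant varieties. For our larger class of equations we can say exactly when this happens.

\begin{corollary}
In characteristic zero, the equations in Theorem \ref{thm:exact}(i) define $\sigma_r(X)$ if and only if $\sigma_r(X)=\kappa_r(X)$. In particular they define $\sigma_r(X)$, for every $\cL$, if $X$ is smooth and either $n\le3$ or $r\le13$.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{thm:exact}. In the listed cases $\sigma_r(X)=\kappa_r(X)$ by \cite[Corollary 6.20 and Section 7.2]{BJ}.
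\end{proof}

The second converse says how much the original linear equations can miss. It holds in every characteristic.

\begin{theorem}\label{thm:linear}
Put $c_n=(2n+8)^n(n+1)!$. If $X$ is smooth, there is a line bundle $\cL_0$ with the following property. Whenever $\cL\otimes\cL_0^{-1}$ is nef, every non-zero $F\in W$ admits a line bundle $\cE$ on $X$ such that
\[
\max\{\crr(F),\br(F)\}\le c_n\cdot\rank C_F^{\cE}.
\]
Consequently $\kappa_r(X)\subseteq Z_r\subseteq\sigma_{c_nr}(X)$ for all $r$.
\end{theorem}

In contrast to \cite{BBF}, the bundle $\cL_0$ does not depend on $r$. The factor $c_n$ depends neither on $\cL$ nor on the geometry of $X$. Since $\rank C_F^{\cE}$ is a lower bound for both ranks, cactus rank and border rank differ by a factor of at most $c_n$ for these embeddings.

The two theorems are proved in Sections \ref{sec:exact} and \ref{sec:linear}, which are independent of each other. Section \ref{sec:questions} discusses what they leave open.

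\section{Proof of Theorem \ref{thm:exact}}\label{sec:exact}

In this section $\operatorname{char}\KK=0$. Bundles on $X^m$, and maps between them, are $\fS_m$-equivariant.

\begin{proposition}\label{prop:count}
If $R\subseteq X$ is finite of length $r$, then $\dim H^0(R^m,\cG)^{\fS_m}=w_{\cG}(r)$.
\end{proposition}

\begin{proof}
Choose ideals $\cO_R=I_1\supset\dots\supset I_{r+1}=0$ such that $I_i/I_{i+1}$ is the residue field of a point $p_i$. The ideals
\[
\sum_{i_1+\dots+i_m\ge t}I_{i_1}\otimes\dots\otimes I_{i_m}
\]
form an $\fS_m$-stable filtration of $\cO_{R^m}$. Tensor it with $\cG$ and pass to the associated graded module. By complete reducibility we get an isomorphism of representations
\[
H^0(R^m,\cG)\cong\bigoplus_{1\le i_1,\dots,i_m\le r}\cG|_{(p_{i_1},\dots,p_{i_m})}.
\]
A permutation $\sigma$ preserves $r^{c(\sigma)}$ summands, and these are fibres over its fixed locus. That locus is isomorphic to $X^{c(\sigma)}$, hence connected, and it contains the points $(x,\dots,x)$. The eigenbundles of $\sigma$ have constant rank along it. So the trace of $\sigma$ on $H^0(R^m,\cG)$ is $r^{c(\sigma)}\tr(\sigma\mid\cG_\Delta)$. Now average over $\sigma$.
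\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(i)]
We use apolarity as in \cite{Ga}. Suppose $[F]\in\langle R\rangle$ with $R$ of length at most $r$. Then $F$ factors through $H^0(R,\cL)$, so $F^{\otimes m}$ factors through $H^0(R^m,\cL_m)$. Therefore $C_F^{\cG}$ kills the invariant sections that vanish on $R^m$. Since $w_{\cG}$ is non-decreasing, Proposition \ref{prop:count} gives $\rank C_F^{\cG}\le w_{\cG}(r)$. This is a closed condition on $F$.
\end{proof}

We turn to part (ii). Fix $r$. Call a vector bundle $\cG$ on $X^m$ \emph{negligible} if $w_{\cG}(r)=0$. This property is preserved by direct sums, by passing to quotient bundles, and by twisting with powers of $\cL_m$. Call a map of vector bundles \emph{negligible} if it factors through a negligible bundle. Sums of negligible maps are negligible, and so are their compositions with arbitrary maps.

A form $P$ of degree $d$ on $W$ corresponds to an invariant section $\widetilde P\colon\cO\to\cL_d$ on $X^d$ with $F^{\otimes d}(\widetilde P)=P(F)$. Our aim is to show that every equation of $\kappa_r(X)$ has a power whose section is negligible. We first do this locally and then glue.

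\begin{proposition}\label{prop:alternating}
\leavevmode
\begin{enumerate}[(a)]
\item Let $a\in H^0(\cL_m^k)$ be alternating in some $r+1$ of the variables, and let $b\in H^0(\cL_m^l)$. Then $\sum_{\sigma\in\fS_m}\sigma(ab)\colon\cO\to\cL_m^{k+l}$ is negligible.
\item If $y\in X^m$ has more than $r$ distinct coordinates, then some power of $\cL_m$ has a negligible invariant section which is non-zero at $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) Let $U\subseteq H^0(\cL_m^k)$ be the subrepresentation generated by $a$, and put $\cG=U^*\otimes\cL_m^k$. The identity of $U$ gives a map $\cO\to\cG$. The invariant tensor $\sum_\sigma\sigma a\otimes\sigma b\in U\otimes H^0(\cL_m^l)$ gives a map $\cG\to\cL_m^{k+l}$. Their composition is $\sum_\sigma\sigma(ab)$. As $\Lambda^{r+1}\KK^r=0$, every equivariant map $U\to(\KK^r)^{\otimes m}$ kills $a$. Hence $w_{\cG}(r)=0$.

(b) Suppose $y_1,\dots,y_{r+1}$ are distinct. For large $k$, choose sections $t_1,\dots,t_{r+1},t$ of $\cL^k$ such that
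\[
a=\det\bigl(t_i(x_j)\bigr)_{i,j\le r+1}\prod_{j>r+1}t(x_j)
\]
is non-zero at $y$. Choose a section $b$ of a power of $\cL_m$ which is non-zero at $y$ and vanishes on the rest of the orbit of $y$. The stabilizer of $y$ acts trivially on the fibre of $\cL_m$. So $\sum_\sigma\sigma(ab)$ is non-zero at $y$, and (a) applies.
\end{proof}

\begin{proposition}\label{prop:local}
Let $P$ be a form vanishing on $\kappa_r(X)$, and let $0\ne s\in H^0(X,\cL)$. If $Q$ is a sufficiently high power of $P$ and $d=\deg Q$, then
\[
(s^{\boxtimes d})^k\,\widetilde Q\colon\cO\to\cL_d^{k+1}
\]
is negligible for all large $k$.
\end{proposition}

\begin{proof}
Let $B$ be the coordinate ring of the affine set $\{s\ne0\}$. Division by $s$ embeds $H^0(X,\cL)$ in $B$. Thus $P$ lies in the symmetric algebra $\Sym B$ of the vector space $B$. Write $[b]$ for $b\in B$ viewed as an element of degree one of $\Sym B$. Let $J\subseteq\Sym B$ be the ideal generated by the minors $\det([b_ic_j])_{1\le i,j\le r+1}$, with $b_i,c_j\in B$.

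We claim that $P$ lies in every prime $\mathfrak p\supseteq J$. Let $\KK'$ be the fraction field of $\Sym B/\mathfrak p$. The quotient map gives a functional $\varphi\colon B\otimes\KK'\to\KK'$, and we must show that $P(\varphi)=0$. The bilinear form $\varphi(bc)$ has rank at most $r$. Its kernel is an ideal of colength at most $r$ on which $\varphi$ vanishes. So $\varphi$ is a functional on a subscheme of $X_{\KK'}$ of length at most $r$.

Suppose $P(\varphi)\neq0$. The subscheme and the functional are defined over a finitely generated $\KK$-subalgebra of $\KK'$. After localizing this algebra, the subscheme is finite and flat over it and $P(\varphi)$ is a unit. Specializing to a $\KK$-point gives a point of $\kappa_r(X)$ where $P$ is non-zero. This contradiction proves the claim.

Hence every sufficiently high power $Q$ of $P$ lies in $J$. Under the projection $B^{\otimes d}\to\Sym^dB$, the degree $d$ part of $J$ is spanned by the images of the products $ab$, where $a=\det(b_i(x_j))_{i,j\le r+1}$ and $b\in B^{\otimes d}$. So $\widetilde Q/s^{\boxtimes d}$ is a finite sum of functions $\sum_\sigma\sigma(ab)$. Multiplying $a$ and $b$ by high powers of $s^{\boxtimes d}$ turns them into global sections, and $a$ remains alternating in $r+1$ variables. Now apply Proposition \ref{prop:alternating}(a).
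\end{proof}

The next proposition does the gluing. Its first half is a standard kind of nilpotence argument in a triangulated category, compare \cite{Th}. The second half returns from complexes to vector bundles.

\begin{proposition}\label{prop:glue}
Let $\cE_0\xrightarrow{g_1}\cE_1\to\cdots\xrightarrow{g_t}\cE_t$ be maps of vector bundles on $X^m$. Let $u_i\in H^0(\cL_m^{k_i})$, $1\le i\le t$, be invariant sections without a common zero. If each $u_ig_i\colon\cE_{i-1}\to\cE_i\otimes\cL_m^{k_i}$ is negligible, then $g_t\cdots g_1$ is negligible.
\end{proposition}

\begin{proof}
Let $\mathbf D$ be the bounded derived category of equivariant coherent sheaves on $X^m$. Let $\mathbf N$ be the full subcategory of objects isomorphic to bounded complexes of negligible bundles.

Fix finitely many sections of the form $s^{\boxtimes m}$ without a common zero. The Koszul complex of their $k$-th powers is exact, also on each fibre. It gives quasi-isomorphisms
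\[
\cK_k^-\to\cO\to\cK_k^+.
\]
Here $\cK_k^-$ lies in degrees $\le0$, $\cK_k^+$ lies in degrees $\ge0$, and the terms of $\cK_k^\pm$ are sums of bundles $\cL_m^{\pm ik}$ with $i\ge1$.

Let $\cC,\cC'$ be bounded complexes of vector bundles. By Serre vanishing and exactness of taking invariants, for large $k$ there are no higher Ext groups from the terms of $\cC\otimes\cK_k^-$ to those of $\cC'$. So every morphism $\cC\to\cC'$ in $\mathbf D$ is represented by a chain map $\cC\otimes\cK_k^-\to\cC'$. In the same way, it is represented by a chain map $\cC\to\cC'\otimes\cK_k^+$. Tensoring with $\cK_k^\pm$ keeps the terms of a complex negligible. In particular, $\mathbf N$ is closed under cones, and we can form the Verdier quotient $\mathbf D/\mathbf N$.

Let $\cK_i=\bigotimes_{j\le i}(\cO\xrightarrow{u_j}\cL_m^{k_j})$, placed in degrees $0,\dots,i$. We show by induction that in $\mathbf D/\mathbf N$ the map $g_i\cdots g_1$ lifts along the projection $\cK_i\otimes\cE_i\to\cE_i$. This is clear for $i=0$. Let $h\colon\cE_0\to\cK_{i-1}\otimes\cE_{i-1}$ be a lift for $i-1$, and consider the distinguished triangle
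\[
\cK_i\otimes\cE_i\to\cK_{i-1}\otimes\cE_i\xrightarrow{u_i}\cK_{i-1}\otimes\cE_i\otimes\cL_m^{k_i}\to.
\]
The map $1\otimes u_ig_i$ factors through $\cK_{i-1}\otimes\cG$ for a negligible $\cG$, so it is zero in $\mathbf D/\mathbf N$. Thus $(1\otimes g_i)h$ is killed by $u_i$, and it lifts to $\cK_i\otimes\cE_i$. This completes the induction.

The complex $\cK_t$ is exact, so $g_t\cdots g_1$ vanishes in $\mathbf D/\mathbf N$. A morphism vanishes in a Verdier quotient precisely when it factors through an object of the subcategory \cite[Lemma 2.1.26]{Ne}. Hence $g_t\cdots g_1$ factors in $\mathbf D$ as
\[
\cE_0\xrightarrow{\alpha}\cC\xrightarrow{\beta}\cE_t,
\]
with $\cC$ a bounded complex of negligible bundles.

Replacing $\cC$ by $\cC\otimes\cK_k^+$, we may assume that $\alpha$ is a chain map. It then lands in the subcomplex formed by the terms of non-negative degree. So we may also assume that $\cC^i=0$ for $i<0$. Next represent $\beta$ by a chain map $\cQ\to\cE_t$, where $\cQ=\cC\otimes\cK_{k'}^-$ and $k'$ is large.

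Every fibre of $\cQ$ is quasi-isomorphic to the corresponding fibre of $\cC$, so it is exact in negative degrees. As $\cQ$ is bounded, the map $\cQ^{-1}\to\cQ^0$ has constant rank. Its cokernel $\cG$ is a quotient bundle of $\cQ^0$, hence negligible. The chain map representing $\beta$ induces a map $\cG\to\cE_t$. Taking zeroth cohomology sheaves, we see that $g_t\cdots g_1$ is the composition
\[
\cE_0\to\mathcal H^0(\cQ)\subseteq\cG\to\cE_t.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(ii)]
If $\kappa_r(X)=\PP W$, take $\cG=0$. Otherwise put $\ell=rn+1$, and choose $s_1,\dots,s_\ell\in H^0(X,\cL)$ such that no $n+1$ of them have a common zero. Choose finitely many forms defining $\kappa_r(X)$. After raising them to powers, they have the same degree $d$ and satisfy the conclusion of Proposition \ref{prop:local} for every $s_i$, with a common $k$. Let $Q$ be one of these forms, and put $m=\ell d$.

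For $T\subseteq\{1,\dots,m\}$, let $\cL_T$ be the tensor product of the pull-backs of $\cL$ from the factors in $T$. For $0\le i\le\ell$ put
\[
\cE_i=\bigoplus_{|T|=id}\cL_T,
\]
so that $\cE_0=\cO$ and $\cE_\ell=\cL_m$. Define $g_i\colon\cE_{i-1}\to\cE_i$ to have the components
\[
\widetilde Q(x_S)\colon\cL_T\to\cL_{T\cup S},\qquad |S|=d,\quad S\cap T=\emptyset.
\]
The composition $g=g_\ell\cdots g_1$ is an invariant section of $\cL_m$, and
\begin{equation}\label{eq:power}
F^{\otimes m}(g)=\frac{m!}{(d!)^\ell}\,Q(F)^\ell.
\end{equation}

Put $u_i=(s_i^{\boxtimes m})^k$. The map $(s_i^{\boxtimes d})^k\widetilde Q$ factors through a negligible bundle $\cG_i$ on $X^d$. Therefore $u_ig_i$ factors through the induced bundle $\bigoplus_{(T,S)}\cL_T\otimes\operatorname{pr}_S^*\cG_i$. This bundle is negligible. Indeed, the diagonal fibre of the summand $(T,S)$, tensored with $(\KK^r)^{\otimes m}$, has no invariants even under the permutations of $S$.

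Each point of $X$ is a zero of at most $n$ of the $s_i$, and $\ell>rn$. So every common zero of $u_1,\dots,u_\ell$ has more than $r$ distinct coordinates. By Proposition \ref{prop:alternating}(b), there are finitely many negligible invariant sections $u'_j$ of powers of $\cL_m$ such that the $u_i$ and $u'_j$ together have no common zero. Precede the chain $g_1,\dots,g_\ell$ by one copy of $\operatorname{id}_{\cO}$ for each $u'_j$. Proposition \ref{prop:glue} now shows that $g$ is negligible.

Thus $g=ba$ for maps $a\colon\cO\to\cG_Q$ and $b\colon\cG_Q\to\cL_m$, with $\cG_Q$ negligible. By \eqref{eq:power}, $C_F^{\cG_Q}=0$ implies $Q(F)=0$. Let $\cG$ be the direct sum of the bundles $\cG_Q$ over the chosen forms. Then $w_{\cG}(r)=0$, and $C_F^{\cG}=0$ implies $[F]\in\kappa_r(X)$. The reverse implication is part (i).
\end{proof}

\section{Proof of Theorem \ref{thm:linear}}\label{sec:linear}

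Now $X$ is smooth and the characteristic is arbitrary. We write line bundles additively, with $L$ standing for $\cL$. Fix a very ample $H$ and put $\Theta=K_X+(n+1)H$.

A general projection $X\to\PP^n$ given by sections of $H$ is finite, and it is \'etale at any prescribed finite set of points. Its Jacobian is a section of $\Theta$. Choosing projections one after another, we find $\pi_0,\dots,\pi_n$ whose Jacobians $\rho_0,\dots,\rho_n$ are non-zero and have no common zero. In particular, $\Theta$ is nef.

Suppose that $A$ is a line bundle such that
\begin{enumerate}[(a)]
\item $A$ is very ample and $A-(n+1)\Theta$ is ample;
\item $H^i(X,L-(i+1)A)=0$ for $1\le i\le n$;
\item $(n+2)A-L$ is ample.
\end{enumerate}
We check at the end that such an $A$ exists. Given $F$, put
\[
V_j=\ker C_F^{A-jH},\qquad V=V_0,\qquad h=\max_{0\le j\le n}\rank C_F^{A-jH}.
\]
Note that $V_j\cdot H^0(jH)\subseteq V$.

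If $V\ne0$, let $\mu\colon X'\to X$ be the normalized blow-up of the base ideal of $V$, and let $D$ be the effective Cartier divisor defined by that ideal on $X'$. We omit $\mu^*$ from the notation for line bundles. Then $V$ generates $M=A-D$, and the sections in every $V_j$ vanish on $D$ after pull-back. The map $X'\to X\times\PP V^*$ is finite. Hence the sum of $M$ and any ample bundle from $X$ is ample on $X'$.

The first step is a global Brian\c{c}on--Skoda theorem. In characteristic zero such statements go back to Skoda, see \cite{EL}. We use the characteristic-free Koszul argument of Ma, McDonald, R.G.\ and Schwede \cite{MMRS}.

\begin{proposition}\label{prop:division}
Assume $V\neq0$. If $g\in H^0(X,L)$ and $\mu^*g$ vanishes on $(n+1)D$, then $F(g)=0$.
\end{proposition}

\begin{proof}
Choose $u_0,\dots,u_n\in V$ generating $M$. Let $\cK$ be their Koszul complex on $X$, with $\cK^{-i}=\Lambda^i\KK^{n+1}\otimes\cO(L-iA)$ for $0\le i\le n+1$. The terms
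\[
\Lambda^i\KK^{n+1}\otimes\cO\bigl(L-iA-(n+1-i)D\bigr)
\]
form a subcomplex of $\mu^*\cK$. It is a twist of the Koszul complex of the $u_i$ as sections of $M$, so it is exact. It contains $\mu^*g$ in degree zero. Hence the class of $\mu^*g$ in $\mathbb H^0(X',\mu^*\cK)$ vanishes.

The map $\cO_X\to R\mu_*\cO_{X'}$ splits. Indeed, pull-back of forms gives $\mu^*\omega_X\to\omega_{X'}$, since $X'$ is normal. Composing with the Grothendieck trace gives $\omega_X\to\omega_X\otimes R\mu_*\cO_{X'}\to\omega_X$. This is the identity on a dense open set, hence everywhere.

By the projection formula, the class of $g$ in $\mathbb H^0(X,\cK)$ vanishes as well. In the hypercohomology spectral sequence, the differentials ending at $H^0(L)$ come from the groups $H^i(\cK^{-i-1})$. By (b) these are zero for $i\ge1$. So $g\in\sum_iu_iH^0(L-A)$, and $F$ kills this space by the definition of $V$.
\end{proof}

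Next we test vanishing on $(n+1)D$ by finitely many jets of curves.

\begin{proposition}\label{prop:jets}
Assume $V\ne0$. There is an effective divisor $Z$ on a disjoint union of smooth curves mapping to $X$, with
\[
\deg Z\le(n+1)(2n+8)^{n-1}(A^n-M^n),
\]
such that $\mu^*g$ vanishes on $(n+1)D$ whenever $g\in H^0(X,L)$ pulls back to zero on $Z$.
\end{proposition}

\begin{proof}
The bundle $N=A+M$ is ample and globally generated. Write $D=\sum v_EE$ with $E$ prime, and put $\delta_E=N^{n-1}\cdot E\ge1$. For each $E$, fix an open set meeting $E$, a local equation $\tau$ of $E$ on it, and trivializations of $L$ and $N$. For an integer $0\le j<(n+1)v_E$, put $c=j/v_E$ and
\[
\Lambda_{E,j}=\bigl\{(\mu^*g/\tau^j)|_E \bigm| g\in H^0(X,L),\ \operatorname{div}(\mu^*g)\ge cD\bigr\}\subseteq\KK(E),
\]
where $g=0$ is allowed. We claim that
\begin{equation}\label{eq:leading}
\dim\Lambda_{E,j}\le b_E:=(n+4)^{n-1}\delta_E.
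\end{equation}

Assume $\Lambda_{E,j}\ne0$, and let $U\subseteq\KK(E)$ be the span of the products of its elements with restrictions of sections of $N$. Since $N$ defines a finite map, $U$ maps $E$ rationally onto a non-degenerate variety $Y\subseteq\PP U^*$ of dimension $n-1$. The Hilbert function of $Y$ is $t\mapsto\dim U^t$.

If $v_E$ divides $t$, then $U^t$ embeds in $H^0(E,t(L+N-cD))$, because $X'$ is normal. Moreover,
\[
(n+3)N-(L+N-cD)=\bigl((n+2)A-L+M\bigr)+cA+(n+1-c)M
\]
is ample. Hence $\dim U^t\le h^0(E,t(n+3)N)$ for sufficiently divisible $t$, and so $\deg Y\le(n+3)^{n-1}\delta_E$. The degree of a non-degenerate variety exceeds its codimension. Therefore
\[
\dim\Lambda_{E,j}\le\dim U\le(n+3)^{n-1}\delta_E+n-1\le b_E,
\]
which is \eqref{eq:leading}.

On each $E$ choose $b_E$ general points. Both $X'$ and $E$ are smooth there. By \eqref{eq:leading}, no non-zero element of any $\Lambda_{E,j}$ vanishes at all of them. Through each chosen point $p$ take a smooth locally closed curve transversal to $E$, with the divisor $(n+1)v_E\cdot p$. Let $Z$ be the disjoint union of these divisors.

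Suppose that $\mu^*g$ does not vanish on $(n+1)D$. Choose $E$ minimizing $\operatorname{ord}_E(\mu^*g)/v_E$, and put $j=\operatorname{ord}_E(\mu^*g)$. Then $j<(n+1)v_E$, and $g$ gives a non-zero element of $\Lambda_{E,j}$. So $g$ has order exactly $j$ along one of the curves chosen for $E$, and it does not vanish on $Z$.

Finally, $\deg Z=(n+1)(n+4)^{n-1}N^{n-1}\cdot D$. Since $A$ and $M$ are nef and $D=A-M$ is effective,
\[
N^{n-1}\cdot D\le2^{n-1}\sum_{i=0}^{n-1}A^i\cdot M^{n-1-i}\cdot(A-M)=2^{n-1}(A^n-M^n).\qedhere
\]
\end{proof}

The last step is a global form of Lech's inequality. To keep the degree of $X$ out of the constant, we combine the Frobenius map with several projections. This idea comes from the local work of Huneke, Ma, Quy and Smirnov \cite{HMQS}. The use of Jacobians follows Hochster and Huneke \cite{HH}.

\begin{proposition}\label{prop:lech}
We have $A^n-M^n\le(n+1)!\,h$, where $M^n$ is read as $0$ if $V=0$.
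\end{proposition}

\begin{proof}
We use only condition (a), the projections $\pi_i$, global generation of $M$, and the fact that $V_j\subseteq H^0(A-jH)$ is a subspace of codimension at most $h$ whose sections vanish on $D$. (If $V=0$, then all $V_j$ are zero.) In characteristic zero, these data spread out over a finitely generated subring of $\KK$. Passing to a geometric fibre over a general closed point preserves the listed properties and the intersection numbers. So we may assume $\operatorname{char}\KK=p>0$. Let $q$ be a power of $p$.

Consider one of the projections $\pi=(y_0:\dots:y_n)$, with Jacobian $\rho$. There are $q^n$ monomials $w$ in the $y_i$ with all exponents less than $q$ and with degree divisible by $q$. Write $\deg w=j_wq$, so that $0\le j_w\le n$. Since $\pi$ is separable, every section of $qA$ is uniquely of the form
\[
\sum_w w\,v_w^q,
\]
with $v_w$ a rational section of $A-j_wH$. We claim that all $v_w$ are regular if the section is divisible by $\rho^q$.

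Let $S$ be a local ring of $\PP^n$, and let $B$ be the semilocal ring of $X$ over it. Then $B$ is free over $S$, and all line bundles are trivial on it. Let $b_i$ be a basis of $B$, and let $b_i^*$ be the dual basis under the trace form. The Jacobian generates the different, so $\rho b_i^*\in B$. Separability gives $\KK(X)^{1/q}=\KK(X)\otimes_{\KK(\PP^n)}\KK(\PP^n)^{1/q}$. Thus any $z\in B^{1/q}$ satisfies
\[
z=\sum_ib_i^*\Tr(b_iz),\qquad \Tr(b_iz)\in S^{1/q}.
\]
Hence $\rho B^{1/q}\subseteq B\cdot S^{1/q}$, that is, $\rho^qB\subseteq B^q\cdot S$. The dehomogenized monomials $w$ form a basis of $S$ over its subring $S^q$ of $q$-th powers. This proves the claim.

The Koszul complex of $\rho_0^q,\dots,\rho_n^q$ is exact, and $A-i\Theta$ is ample for $0\le i\le n+1$. By Serre vanishing, for large $q$ we have
\[
H^0(qA)=\sum_{i=0}^n\rho_i^q\,H^0(q(A-\Theta)).
\]
By the claim, $H^0(qA)$ is a sum of $(n+1)q^n$ subspaces of the form $\{wv^q\mid v\in H^0(A-j_wH)\}$. Restricting $v$ to $V_{j_w}$ lowers the dimension of each by at most $h$, as $\KK$ is perfect. The remaining sections vanish on $qD$. Therefore
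\[
h^0(X,qA)-h^0(X',qM)\le(n+1)q^nh,
\]
where the second term is omitted if $V=0$. Divide by $q^n/n!$ and let $q\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
The N\'eron--Severi group is finitely generated and $\Pic^0(X)$ is divisible, so $\Pic(X)/(n+1)\Pic(X)$ is finite. Fujita's theorem \cite{Fu} says that, for a fixed coherent sheaf, the twist by a high multiple of $H$ plus any nef line bundle has no higher cohomology. So we can choose representatives $B$ of these finitely many classes such that $H^i(B+P)=0$ for all $i>0$ and all nef $P$.

Write $L=(n+1)A+B$ with $B$ one of the representatives. Let $\cL_0$ be a high multiple of $H$. The hypothesis on $L$ then makes $A-kH$ nef, for a fixed $k$ as large as we wish. This gives (a); for very ampleness, combine Fujita's theorem with Castelnuovo--Mumford regularity. Conditions (b) and (c) follow from
\[
L-(i+1)A=B+(n-i)A,\qquad (n+2)A-L=A-B.
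\]
It remains to show that $\crr(F)$ and $\br(F)$ are at most $c_nh$.

Suppose $V=0$. Both ranks are at most $\dim W$. By the degree bound for non-degenerate varieties, condition (c) and Proposition \ref{prop:lech},
\[
\dim W\le L^n+n\le\bigl((n+2)^n+n\bigr)A^n\le c_nh.
\]

Suppose $V\ne0$, and take $Z$ from Proposition \ref{prop:jets}. By Proposition \ref{prop:lech}, $\deg Z\le c_nh$. By Proposition \ref{prop:division}, $F$ is induced by a functional on $H^0(Z,L)$. So $[F]$ lies in the span of the scheme-theoretic image of $Z$, and $\crr(F)\le\deg Z$. Now move $Z$ in a flat family of divisors $Z_t$ on the same curves, with reduced general member. The spaces $H^0(Z_t,L)^*$ form a vector bundle, so the functional extends to nearby $t$. Hence $F$ is a limit of linear combinations of $\deg Z$ points of $X$, and $\br(F)\le\deg Z$.
\end{proof}

\section{Effective versions and optimal constants}\label{sec:questions}

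Theorem \ref{thm:exact}(ii) is an existence statement. Its proof starts from equations of $\kappa_r(X)$ and passes to their powers twice. It therefore gives neither a practical bound on $m$ nor generators of the ideal. It also uses complete reducibility for $\fS_m$.

\begin{question}
Can the bundles needed in Theorem \ref{thm:exact} be chosen with $m$ bounded by a polynomial in $n$ and $r$? Is there a version in positive characteristic?
\end{question}

Example \ref{ex:curve} shows that the factor in Theorem \ref{thm:linear} cannot be $1$. For border rank it must in fact grow exponentially with $n$, even if bundles of all ranks are allowed.

\begin{proposition}
Let $X=\PP^n$ over $\mathbb C$, and let $c$ be an integer such that $Z_r\subseteq\sigma_{cr}(X)$ for all $r$ and all Veronese embeddings of large degree. Then $c\ge2^{n-1}/(n+1)$.
\end{proposition}

\begin{proof}
By \cite[Theorem 3]{BR}, every form of degree $2t+1$ has cactus rank at most $r=2\binom{n+t}{n}$. So $Z_r=\PP W$ by Theorem \ref{thm:source}. Since $\dim\sigma_{cr}(X)<cr(n+1)$, we get $cr(n+1)\ge\binom{n+2t+1}{n}$. Let $t\to\infty$.
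\end{proof}

Our constant has size $2^{O(n\log n)}$, and we have not closed this gap.

\begin{question}
Does Theorem \ref{thm:linear} hold with $c_n=2^{O(n)}$?
\end{question}

\end{document}
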